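\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\R{\mathbb R}
\def\dv{\operatorname{div}}
\def\dvg{\operatorname{div}_\Gamma}
\def\ng{\nabla_\Gamma}
\def\dt{\partial^\circ_t}
\def\dn{\partial_n}
\def\ddt{\frac{d}{dt}}
\def\E{\mathcal E}
\def\HH{\mathbf H}
\def\ip#1#2{\langle #1,#2\rangle}
\def\n#1{\Vert #1\Vert}

\begin{document}

\title[Two-Phase Flows in Moving Thin Shells]{Two-Phase Flows with Different Densities in Moving Thin Shells: Global Regularity, Surface Limit and Curvature Coupling}
\author{Claude}
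\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cahn--Hilliard--Navier--Stokes system of Abels, Garcke and Poiatti on an evolving surface is shown to be the limit of the three-dimensional Abels--Garcke--Gr\"un model in a moving shell of thickness $2\eps$. Density, viscosity and mobility depend on the phase, and the potential is logarithmic. For large data, on any finite time interval and for small $\eps$, the three-dimensional problem has a unique strong solution, which is uniformly separated from the pure phases. It converges to the surface solution at the optimal rate $\eps$. If the two walls are wetted by opposite phases, the limit contains two new terms: a coupling of the phase field to the mean curvature, and a nonlinear correction of the potential. The proof also gives global well-posedness of the surface system with these terms and with non-constant mobility.
\end{abstract}
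\maketitle

\section{Introduction}
Diffuse interface models describe a mixture of two fluids by a phase field $\vphi\in[-1,1]$. The classical one for equal densities is model H \cite{HH}. For different densities, Abels, Garcke and Gr\"un \cite{AGG} proposed the system
\begin{align}\label{bulk}
\begin{cases}
\rho\,\partial_tu+((\rho u+J)\cdot\nabla)u-\dv(2\nu Du)+\nabla p=-\vphi\nabla\mu,\qquad \dv u=0,\\
\partial_t\vphi+u\cdot\nabla\vphi=\dv(m\nabla\mu),\qquad \mu=-\Delta\vphi+\Psi'(\vphi).
\end{cases}
\end{align}
Here $u$ is the velocity, $Du$ its symmetric gradient, and $\mu$ the chemical potential. The density $\rho$, viscosity $\nu$ and mobility $m$ are functions of $\vphi$. The density is affine with slope $\rho'$, and $J=-\rho'm\nabla\mu$. A gradient part of the capillary force has been absorbed in the pressure $p$.

Lipid membranes call for a version of \eqref{bulk} on an evolving surface $\Gamma(t)\subset\R^3$. Abels, Garcke and Poiatti \cite{AGP1} derived one from balance laws posed directly on the surface. When the normal velocity $V$ is prescribed, their model is the case $g=0$ of
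\begin{align}\label{surf}
\begin{cases}
P\big[\rho\,\dt u_\Gamma+((\rho v+J_\Gamma)\cdot\ng)u_\Gamma-\dvg(2\nu\E(u_\Gamma))\big]+\ng\pi=-\psi\ng\eta,\qquad \dvg u_\Gamma=0,\\
\dt\psi+v\cdot\ng\psi=\dvg(m\ng\eta),\\
\eta=-\Delta_\Gamma\psi+\Psi'(\psi)-g(\psi)g'(\psi)+Hg(\psi).
\end{cases}
\end{align}
The velocity is $u_\Gamma=v+Vn$ with $v$ tangential, $\psi$ and $\eta$ are the phase field and the chemical potential, and $J_\Gamma=-\rho'm\ng\eta$. Further, $P$ is the tangential projection, $H$ the mean curvature, $\dt$ the normal time derivative and $\E$ the surface rate of strain. For $g=0$ and $m\equiv1$, local well-posedness is proved in \cite{AGP1} and global well-posedness in \cite{AGP2}. Matched densities were treated by Elliott and Sales \cite{ES}, and a single phase in \cite{ORZ}. For a single phase on a free surface with bending energy, see \cite{WZZ,ALP}.

A membrane is a thin three-dimensional body, so one wants to know whether \eqref{surf} follows from \eqref{bulk}. For moving surfaces there are formal thin-film derivations: see Miura \cite{M18} and \cite{NRV} for one phase, and \cite{ES} for two phases of equal density. Rigorous results for the Navier--Stokes equations go back to Raugel and Sell \cite{RS} for flat layers and Temam and Ziane \cite{TZ} for spherical shells. Miura treated shells around a general stationary surface, both for these equations \cite{MNS} and for the Cahn--Hilliard equation with a regular potential \cite{MCH}. In moving shells he treated the parabolic $p$-Laplace equation \cite{Mp}. We know of no published rigorous limit for a Navier--Stokes/Cahn--Hilliard system in a curved shell, moving or not.

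One obstacle is that the three-dimensional problem is poorly understood. For large data, strong solutions of \eqref{bulk} are known only for short times \cite{Gio}. For the logarithmic potential it is open whether $\vphi$ stays away from $\pm1$, even without flow. The global regularity theory for non-constant mobility \cite{CGGG} is two-dimensional.

We consider \eqref{bulk} in $\Omega(t)=\{|d(t,\cdot)|<\eps\}$, where $d$ is the signed distance to $\Gamma(t)$. With $n=\nabla d$, we impose on both walls
\begin{align}\label{bc}
u\cdot n=V,\qquad P(Du)n=0,\qquad \dn\mu=0,\qquad \dn\vphi=-g(\vphi).
\end{align}
The last condition comes from a wetting energy $\gamma(\vphi)$ on the outer wall and $-\gamma(\vphi)$ on the inner wall, where $g=\gamma'$.

Our main results are the following. Theorem \ref{thmA} gives, for large data and thin shells, a unique and strictly separated strong solution of \eqref{bulk}, \eqref{bc} on any prescribed time interval. Theorem \ref{thmB} shows that it converges at rate $\eps$ to the solution of \eqref{surf}. For $g=0$ this justifies the model of \cite{AGP1}. For $g\ne0$ it derives, from wetting alone, a coupling between composition and curvature of the type postulated by Leibler \cite{Lei}. Corollary \ref{corC} identifies the normal equation discarded in \eqref{surf} with the load on the walls. Throughout, the motion of $\Gamma(t)$ is prescribed, and we make no claim about separation in domains that are not thin.

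The proof rests on two changes of unknown that make all boundary conditions homogeneous: an explicit solenoidal extension of surface fields, and a flow along $-g$ in the normal direction. Several ideas are borrowed. The treatment of convection in the estimate for $\nabla\mu$ is from \cite{AGGio}, and the observation that a variable mobility is critical in two dimensions is from \cite{CGGG}. The use of Trudinger's inequality for separation goes back to \cite{MZ}. Anisotropic interpolation inequalities are a standard tool in thin domains \cite{TZ,MNS}. Uniform Korn and Stokes estimates for constant viscosity are due to Miura \cite{MNS}; we give short proofs adapted to parallel walls.

Section \ref{sec:der} explains the new terms in \eqref{surf}, and Section \ref{sec:set} contains the geometric setting. The results are stated in Section \ref{sec:main}. We reformulate the problem in Section \ref{sec:ref} and solve it for short times in Section \ref{sec:loc}. Sections \ref{sec:A} and \ref{sec:B} prove the theorems. Inequalities that are uniform in $\eps$ are collected in the appendix.

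\section{Derivation of the limit model}\label{sec:der}
This section is only motivation. By the divergence theorem, the energy of the two walls equals $\int_{\Omega}\dv(\gamma(\vphi)n)\,dx$. The total free energy therefore has the density
\[
\tfrac12|\nabla\vphi|^2+\Psi(\vphi)+\dv(\gamma(\vphi)n)=\tfrac12|\nabla\vphi+g(\vphi)n|^2+\Psi(\vphi)-\tfrac12g(\vphi)^2+\gamma(\vphi)\Delta d .
\]
In a thin shell one expects $\dn\vphi\approx-g(\vphi)$ everywhere, and $\Delta d\approx H$. What remains is
\[
\int_{\Gamma}\tfrac12|\ng\psi|^2+\Psi(\psi)-\tfrac12g(\psi)^2+H\gamma(\psi),
\]
whose first variation is $\eta$. For the usual cubic wall energy $\gamma(s)=\beta(s-s^3/3)$, the leading new terms near $\psi=0$ are $\beta H\psi+\beta^2\psi^2$. The first sorts the phases according to curvature. The second lowers the critical temperature; compare \cite{PE} for flat films.

\section{Solenoidal extension and functional setting}\label{sec:set}
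\subsection{Normal coordinates}
Let $\Gamma(t)$, $t\in[0,T]$, be a smooth family of closed connected embedded surfaces of constant area. Put $\HH=\ng n$ and $H=\operatorname{tr}\HH$, and let $K$ be the Gaussian curvature. The area constraint reads $\int_\Gamma HV=0$. For a vector field $\zeta$ on $\Gamma$ we set $\E(\zeta)=P\operatorname{sym}(\ng\zeta)P$, where $\ng$ acts on the Cartesian components.

Write $x=y+rn(y)$ with $y\in\Gamma(t)$ and $r=d(t,x)$. Functions on $\Gamma$ are extended constantly along normals. For functions in the shell, $\ng$ and $\dt$ are taken at fixed $r$, and $\overline f$ is the average over $r\in(-\eps,\eps)$. Let $\Lambda=I+r\HH$ and $j=\det\Lambda=1+rH+r^2K$. Since $\dt n=-\ng V$,
\begin{gather}
\nabla f=\Lambda^{-1}\ng f+n\,\dn f,\qquad \partial_tf+(Vn-r\ng V)\cdot\nabla f=\dt f,\label{coord1}\\
j\dv X=\dn(jX\cdot n)+\dvg(j\Lambda^{-1}PX),\qquad 2P(DX)n=\Lambda\dn(\Lambda^{-1}PX)+\Lambda^{-1}\ng(X\cdot n).\label{coord2}
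\end{gather}
On tangent vectors $j\Lambda^{-1}=P+rQ$, where $Q=HP-\HH$.

All norms in the shell refer to the measure $dx/(2\eps)$. We write $\n\cdot_p$ for the $L^p$ norm, $\n\cdot=\n\cdot_2$, and $\ip\cdot\cdot$ for the inner product. Except in Section \ref{sec:loc}, constants do not depend on $\eps$ or $t$, and $\eps$ is small.

\subsection{Solenoidal extension}
\begin{lemma}\label{ext}
Let $\zeta=\zeta_\tau+\zeta_nn$, with $\zeta_\tau$ tangential, satisfy $\dvg\zeta=0$. There is a solenoidal field, linear in $\zeta$, of the form
\[
L\zeta=\Lambda a-r\ng\zeta_n+(\zeta_n+b)n,\qquad a=\big(\zeta_\tau+\tfrac{\eps^2}3Q\ng\zeta_n\big)/\,\overline j,
\]
such that $L\zeta\cdot n=\zeta_n$ and $P(DL\zeta)n=0$ on the walls. Moreover:
\begin{enumerate}
\item[(i)] If $\zeta$ is smooth, all derivatives of $L\zeta$ are bounded uniformly in $\eps$, and $b=O(\eps^2)$. The differences $L\zeta-\zeta$, $\ng(L\zeta-\zeta)$, $\dt(L\zeta-\zeta)$ and $DL\zeta-\E(\zeta)$ are $O(\eps)$.
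\item[(ii)] If $\zeta$ is tangential, then $|b|\le C\eps^2|\zeta|$ and $L\zeta=(I+\mathbf B)\zeta$. The smooth matrix $\mathbf B$ has uniformly bounded derivatives, and $\mathbf B,\ng\mathbf B,\dt\mathbf B=O(\eps)$. Also $|DL\zeta-\E(\zeta)|\le C\eps(|\zeta|+|\ng\zeta|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{coord2}, the condition $\dv L\zeta=0$ means
\[
\dn(jb)=-(H+2rK)\zeta_n-\dvg\big(ja-r(P+rQ)\ng\zeta_n\big).
\]
The right side is a quadratic polynomial in $r$. Its average is $-H\zeta_n-\dvg\zeta_\tau=0$, so it has the form $c_1r+c_2(r^2-\eps^2/3)$. We take
\[
jb=(r^2-\eps^2)(c_1/2+c_2r/3),
\]
which vanishes on both walls. If $\zeta_n=0$, then $c_1=-\zeta\cdot\ng(H/\overline j)$ and $c_2=-\zeta\cdot\ng(K/\overline j)$ contain no derivative of $\zeta$. Since $\dn(r\Lambda^{-1})=\Lambda^{-2}$, formula \eqref{coord2} gives $2P(DL\zeta)n=\Lambda^{-1}\ng b$, which vanishes on the walls. Finally, $n\cdot(DL\zeta)n=\dn b$, and $\overline j=1+\eps^2K/3$. All estimates follow from these formulas and \eqref{coord1}.
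\end{proof}

\subsection{Flow map and function spaces}
Solve $-\Delta_\Gamma\Pi=HV$ and set $U=L(Vn+\ng\Pi)$. From now on $a=\ng\Pi+O(\eps^2)$ and $b=O(\eps^2)$ denote the coefficients of $U$. Define
\begin{align}\label{dot}
\dot f=\partial_tf+U\cdot\nabla f=\dt f+a\cdot\ng f+b\,\dn f .
\end{align}
The flow of $U$ maps $\Omega(0)$ onto $\Omega(t)$ and preserves volume. Hence
\begin{align}\label{transport}
\ddt\ip f1=\ip{\dot f}1,\qquad (\nabla f)^{\displaystyle\cdot}=\nabla\dot f-(\nabla U)^T\nabla f .
\end{align}
We use the spaces
\begin{gather*}
\mathbb V=\{w\in H^1:\ \dv w=0,\ w\cdot n=0\text{ on }\partial\Omega\},\qquad
\mathbb D=\{w\in\mathbb V\cap H^2:\ P(Dw)n=0\text{ on }\partial\Omega\},\\
H^3_N=\{f\in H^3:\ \dn f=0\text{ on }\partial\Omega\}.
\end{gather*}
Scalars are pulled back along the flow by composition, and vector fields by its differential.

After pullback these three spaces do not depend on time. Indeed, let $\tau$ and $X$ be vectors transported by the flow, with $\tau$ tangent to a wall. Then $\ddt(\tau\cdot X)=2\tau\cdot(DU)PX$, so normal vectors remain normal. This settles $H^3_N$, and the case of $\mathbb V$ is clear. For $w\in\mathbb V\cap H^2$ the slip condition says that the Lie bracket $[w,n]$ is normal on the walls. This property is unchanged when $n$ is replaced by a nonvanishing multiple, which settles $\mathbb D$.

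The time derivative of a pulled-back vector field corresponds to $w^*=\dot w-(w\cdot\nabla)U$, which is again solenoidal and tangent to the walls. Spaces such as $L^2H^2=L^2(0,T;H^2)$ are understood after pullback. Since the boundary conditions are then fixed, the energy identities below are justified by mollifying the pulled-back functions in time.

\section{Assumptions and main results}\label{sec:main}
We assume the following.
\begin{enumerate}
\item[(A1)] $\Psi(s)=F(s)-\frac{\theta_0}2s^2$, where $F(s)=\frac\theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]$ and $\theta,\theta_0>0$.
\item[(A2)] $\rho,\nu,m$ are smooth and positive on $[-1,1]$, and $\rho$ is affine.
\item[(A3)] $\gamma$ is smooth on $[-1,1]$, and $g=\gamma'$ satisfies $g(\pm1)=0$.
\end{enumerate}
Data $(u_0,\vphi_0)\in H^1\times H^3$ are \emph{admissible} if $\dv u_0=0$, $\max|\vphi_0|<1$, and $u_0\cdot n=V$, $\dn\vphi_0=-g(\vphi_0)$ on the walls. We put $\mu_0=-\Delta\vphi_0+\Psi'(\vphi_0)$. A \emph{strong solution} of \eqref{bulk}, \eqref{bc} satisfies $\max|\vphi|<1$ and
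\[
u\in L^2H^2\cap H^1L^2,\quad p\in L^2H^1,\quad \vphi\in C^0H^3\cap H^1H^1,\quad \mu\in L^2H^3\cap H^1(H^1)'.
\]
A strong solution of \eqref{surf} satisfies $\sup|\psi|<1$ and
\[
v\in L^2H^2\cap H^1L^2,\quad \pi\in L^2H^1,\quad \psi\in L^\infty H^3\cap H^1H^1,\quad \eta\in L^\infty H^1\cap L^2H^3 .
\]
Pressures are determined up to a function of time.

\begin{theorem}[Global regularity and separation in three dimensions]\label{thmA}
For every $R>0$ there are $\eps_0,c_0,\delta,C>0$, depending also on $T$, the surfaces and the coefficients, with the following property. Let $\eps\le\eps_0$, and let admissible data satisfy
\begin{align}\label{data}
\n{u_0}+\n{\mu_0}_{H^1}\le R,\qquad \n{\nabla u_0}\le c_0/\eps .
\end{align}
Then \eqref{bulk}, \eqref{bc} has a unique strong solution on $[0,T]$. It satisfies $|\vphi|\le1-\delta$ and
\begin{gather}
\sup_t\big(\n u+\n\mu_{H^1}+\n\vphi_{W^{2,6}}\big)+\int_0^T\big(\n u_{H^1}^2+\n\mu_{W^{2,6}}^2+\n{\dv(m\nabla\mu)}_{H^1}^2\big)dt\le C,\label{bound1}\\
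\sup_t\n u_{H^1}^2+\int_0^T\big(\n u_{H^2}^2+\n{\dot u}^2\big)dt\le C(1+\n{\nabla u_0}^2).\label{bound2}
\end{gather}
If $\Gamma$ does not move, $\eps_0,c_0,\delta$ can be chosen independently of $T$.
\end{theorem}

\begin{theorem}[Surface limit]\label{thmB}
Let $v_0\in H^1(\Gamma(0))$ be tangential with $\dvg v_0=-HV$, and let $\psi_0\in H^3(\Gamma(0))$ satisfy $\max|\psi_0|<1$. Then \eqref{surf} has a unique strong solution on $[0,T]$ with these data. For every solution from Theorem \ref{thmA},
\begin{multline}\label{error}
\sup_t\big(\n{u-u_\Gamma}+\n{\vphi-\psi+d\,g(\psi)}_{H^1}\big)\\
+\Big(\int_0^T\n{Du-\E(u_\Gamma)}^2+\n{\nabla(\mu-\eta)}^2\,dt\Big)^{1/2}\le C(E_0+\eps),
\end{multline}
where $E_0=\n{u_0-u_\Gamma(0)}+\n{\vphi_0-\psi_0+d\,g(\psi_0)}_{H^1}$. The constant depends on $R$, $T$, the surfaces, the coefficients and $(v_0,\psi_0)$. For all such $(v_0,\psi_0)$ and small $\eps$ there are admissible data that satisfy \eqref{data}, with $R$ independent of $\eps$, and $E_0\le C\eps$.
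\end{theorem}

\begin{remark}
The bound on $\nabla u_0$ is critical for the scaling of the Navier--Stokes equations. A field of amplitude $1/\eps$ that varies on a ball of radius $\eps$ has $\n{u_0}\sim1$ and $\n{\nabla u_0}\sim1/\eps$.

The rate in \eqref{error} is optimal. For $g=0$, a rigid rotation of a spherical shell with constant $\vphi$ is an exact solution, and $\n{u-u_\Gamma}$ is of exact order $\eps$.

For $g=0$ and $m\equiv1$, the well-posedness of \eqref{surf} is due to \cite{AGP2}, under weaker smoothness assumptions. We do not use that result.
\end{remark}

Now let $\gamma=0$. The bulk stress is $\mathbf T=2\nu Du-\nabla\vphi\otimes\nabla\vphi-p_*I$, where $p_*=p+\vphi\mu-\Psi(\vphi)-\frac12|\nabla\vphi|^2$. The net normal load exerted by the walls, per unit thickness, is
\[
\ell_\eps=\frac1{2\eps}\big[j\,n\cdot\mathbf Tn\big]_{r=-\eps}^{r=\eps}.
\]
Define $\pi_*$ from $(\pi,\psi,\eta)$ in the same way as $p_*$, and put
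\[
\mathbf N=\rho\,\dt u_\Gamma+((\rho v+J_\Gamma)\cdot\ng)u_\Gamma-\dvg\big(2\nu\E(u_\Gamma)-\ng\psi\otimes\ng\psi-\pi_*P\big).
\]
The first equation of \eqref{surf} says $P\mathbf N=0$. The momentum balance of a freely moving surface, derived in \cite{AGP1}, is $\mathbf N=0$.

\begin{corollary}[The normal equation]\label{corC}
Let $\gamma=0$. For every smooth $\zeta$ with $\dvg\zeta=0$ and compact support in $(0,T)$,
\[
\Big|\int_0^T\!\!\int_\Gamma(\ell_\eps-\mathbf N\cdot n)\,\zeta\cdot n\Big|\le C_\zeta(E_0+\eps).
\]
If $E_0\to0$, then $\mathbf N=0$ holds for a suitable normalization of $\pi$ if and only if $\int_0^T\!\int_\Gamma\ell_\eps\,\zeta\cdot n\to0$ for all such $\zeta$.
\end{corollary}

\section{Equivalent formulation with homogeneous boundary conditions}\label{sec:ref}
Put $w=u-U$, $M=\rho w+J$ and $z=\dv(m\nabla\mu)$. Then $w\in\mathbb D$, $M\cdot n=0$ on the walls, and
\begin{align}
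\rho\dot w+(M\cdot\nabla)w-\dv(2\nu Dw)+\nabla p&=f_0:=-\vphi\nabla\mu-\rho\dot U-(M\cdot\nabla)U+\dv(2\nu DU),\label{eqw}\\
\dot\vphi+w\cdot\nabla\vphi&=z.\label{eqphi}
\end{align}
In particular $\dot\rho+\dv M=0$. For every sufficiently regular vector field $e$ this gives
\begin{align}\label{kin}
\ip{\rho\dot e+(M\cdot\nabla)e}e=\frac12\ddt\ip{\rho e}e .
\end{align}
The definition of $\mu$ and the wetting condition are equivalent to
\begin{align}\label{weakmu}
\ip\mu f=\ip{\nabla\vphi}{\nabla f}+\ip{\Psi'(\vphi)}f+\mathfrak b(\vphi,f)\qquad\text{for all }f\in H^1,
\end{align}
where
\[
\mathfrak b(\vphi,f)=\ip{\dv(g(\vphi)fn)}1=\ip{g(\vphi)}{\dn f}+\ip{g'(\vphi)\dn\vphi+g(\vphi)\Delta d}f .
\]

To remove the wetting condition, let $\Phi(r,s)$ solve $\partial_r\Phi=-g(\Phi)$ with $\Phi(0,s)=s$. By (A3), $\Phi(r,\cdot)$ is a diffeomorphism of $[-1,1]$. For $|r|\le\eps$ we have $\Phi_s=1+O(\eps)$ and $\Phi_{ss}=O(\eps)$. Define $\chi$ by
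\[
\vphi=\Phi(d,\chi).
\]
Then $\dn\vphi+g(\vphi)=\Phi_s\dn\chi$, so $\chi\in H^3_N$. The chain rule gives
\begin{gather}
\Phi_s(\dot\chi+w\cdot\nabla\chi)=z+g(\vphi)(b+w\cdot n),\label{eqchi}\\
\mu=-\Phi_s\Delta\chi-\Phi_{ss}|\nabla\chi|^2+2g'(\vphi)\Phi_s\dn\chi+\Psi'(\vphi)-(gg')(\vphi)+g(\vphi)\Delta d.\label{muchi}
\end{gather}
The function $F''g$ is bounded. Hence $|F'(\vphi)-F'(\chi)|\le C\eps$, however close $\chi$ is to $\pm1$.

\section{Short time existence for the pullback problem}\label{sec:loc}
\begin{proposition}\label{local}
Fix $\eps$, and let admissible data be given at a time $t_0\in[0,T)$. There is a unique strong solution on $[t_0,t_0+\sigma]\cap[0,T]$. The time $\sigma>0$ depends only on $\eps$, upper bounds for $\n{u_0}_{H^1}$ and $\n{\vphi_0}_{H^3}$, and a lower bound for $1-\max|\vphi_0|$.
\end{proposition}
\begin{proof}
As in \cite{AGP1}, we pull back to the initial domain, freeze the coefficients and use a contraction. Let $\rho_0,\nu_0,m_0$ be the coefficients evaluated at $\vphi_0$. Let $\mathcal A=-\Delta$ and $\mathcal B=-\dv(m_0\nabla\cdot)$ be the weak Neumann operators $H^1\to(H^1)'$ on $\Omega(t_0)$.

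The operator $(1+\mathcal A)\mathcal B$ is self-adjoint and nonnegative in $(H^1)'$ with the inner product $\ip{(1+\mathcal A)^{-1}\cdot}\cdot$. Its form domain is $H^1$ and its domain is $H^3_N$.

Let $\mathcal S$ be the operator associated with the form $2\ip{\nu_0Dw}{D\zeta}$ on $\mathbb V$, in the space $L^2_\sigma$ with weight $\rho_0$. It is self-adjoint and nonnegative, and its domain is $\mathbb D$. For constant viscosity this is the $H^2$ regularity theorem for the Stokes problem with slip \cite{SS}. The general case reduces to it: introduce the $L^2$ pressure and test with $\zeta/\nu_0$, noting that $\nu_0$ is Lipschitz.

Both operators therefore have maximal $L^2$-regularity. The pulled-back problem reads
\begin{align}\label{lin}
\partial_tw+\mathcal Sw=f_1,\qquad \partial_t\vphi+\mathcal B\mu=f_2,\qquad (1+\mathcal A)\vphi=\mu+f_3 .
\end{align}
With $\mathcal A(t)$ and $\mathcal B(t,\vphi)$ the pulled-back operators,
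\[
f_2=(\mathcal B-\mathcal B(t,\vphi))\mu-w\cdot\nabla\vphi,\qquad f_3=(\mathcal A-\mathcal A(t))\vphi+\vphi-\Psi'(\vphi)-\mathfrak b(\vphi,\cdot).
\]
The term $f_1$ is the projection onto $L^2_\sigma$ of the remaining terms in \eqref{eqw}. In it, $\partial_tw$ and $\nabla^2w$ carry coefficients of size $O(t-t_0+|\vphi-\vphi_0|)$. No boundary term appears in $f_1$ or $f_2$, because $\mathbb D$ and $H^3_N$ are invariant.

We measure solutions in
\begin{gather*}
w\in L^2\mathbb D\cap H^1L^2\cap C^0\mathbb V,\qquad \mu\in L^2H^3_N\cap H^1(H^1)'\cap C^0H^1,\\
\vphi\in C^0H^3\cap H^1H^1\cap W^{1,\infty}(H^1)'.
\end{gather*}
We measure $f_1$ in $L^2L^2$ and $f_2$ in $L^2H^1\cap L^\infty(H^1)'$. The functional $f_3$ has a volume density in $C^0H^1$ and a wall density in $C^0H^{3/2}$, and $\partial_tf_3\in L^2(H^1)'$.

Given such data, solve the first equation of \eqref{lin} and
\[
\partial_t\mu+(1+\mathcal A)\mathcal B\mu=(1+\mathcal A)f_2-\partial_tf_3,\qquad \mu(t_0)=\mu_0 .
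\]
Then define $\vphi$ by the third equation of \eqref{lin}. The second equation follows, and elliptic regularity bounds $\vphi$ in $C^0H^3$. This solution operator is bounded uniformly for $\sigma\le1$.

Consider elements of norm at most $\varrho$ with the prescribed initial values. Interpolation gives
\[
\n{\vphi-\vphi_0}_{C^0H^{11/4}}+\n{\partial_t\vphi}_{L^2H^{3/4}}+\n{\nabla\mu}_{L^2L^\infty}+\n w_{L^2L^\infty}+\n{w-w_0}_{C^0L^2}\le C\sigma^{1/16}\varrho .
\]
The same holds for the difference of two elements, with $\varrho$ replaced by its norm. In particular $1-|\vphi|\ge\frac12(1-\max|\vphi_0|)$ for small $\sigma$.

Now $H^{11/4}$ embeds in $W^{1,\infty}$ and in the algebra $H^2$, which controls the coefficient perturbations. The bounds in $L^2L^\infty$ control $(M\cdot\nabla)w$. The bound in $L^2H^{3/4}$ controls $\Psi''(\vphi)\partial_t\vphi$ and the trace of $g'(\vphi)\partial_t\vphi$ in $\partial_tf_3$. The bound for $w$ in $C^0L^2$ controls $w\cdot\nabla\vphi$ in $L^\infty(H^1)'$. The other terms are of lower order and bounded in time. Thus $(w,\vphi,\mu)\mapsto(f_1,f_2,f_3)$ is Lipschitz with constant $C(\varrho)\sigma^{1/16}$.

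Take as reference element the solution of \eqref{lin} with $f_1=f_2=0$ and $f_3=f_3(t_0)$. Its norm and the norm of its image are bounded in terms of the data. Choosing first $\varrho$ large and then $\sigma$ small gives a contraction. The Helmholtz decomposition yields the pressure. Any two strong solutions lie in one such ball for a short time, which gives uniqueness.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}
We first estimate $\vphi$ in terms of $\mu$ at a fixed time.

\begin{lemma}\label{ell}
Let $\vphi\in H^3$ satisfy $\max|\vphi|<1$ and the wetting condition, and let $\mu=-\Delta\vphi+\Psi'(\vphi)$.
\begin{enumerate}
\item[(i)] $\n\vphi_{W^{2,6}}+\n\chi_{W^{2,6}}+\n{\Psi'(\vphi)}_6\le C(1+\n\mu_{H^1})$.
\item[(ii)] If $\n{\nabla\vphi}\le R$, then $\n{\nabla\vphi}_4^4\le C_R(1+\n{\nabla\mu})$.
\item[(iii)] For each $R$ there are $\delta,\eps_R>0$ such that $\n\mu_{H^1}\le R$ and $\eps\le\eps_R$ imply $|\vphi|,|\chi|\le1-\delta$.
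\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{muchi},
\begin{align}\label{ellchi}
-\Phi_s\Delta\chi+F'(\chi)=\mu+h,\qquad |h|\le C(1+|\nabla\chi|+\eps|\nabla\chi|^2).
\end{align}
Since $|\chi|\le1$ and $\dn\chi=0$ on the walls, integration by parts gives
\begin{align}\label{GN}
\n{\nabla\chi}_{2q}^2\le C\n{\nabla^2\chi}_q,\qquad q=2,6 .
\end{align}

(i) Divide \eqref{ellchi} by $\Phi_s\in[\frac12,2]$ and test with $F'(\chi)^5$. The Laplacian contributes a nonnegative term. Therefore
\[
\n{F'(\chi)}_6+\n{\Delta\chi}_6\le C\n{\mu+h}_6\le C\big(1+\n\mu_{H^1}+\n{\nabla^2\chi}_6^{1/2}+\eps\n{\nabla^2\chi}_6\big).
\]
By Lemma \ref{unif}(d) the last two terms can be absorbed. The bounds for $\vphi$ follow from the chain rule and \eqref{GN}.

(ii) Testing \eqref{ellchi} with $-\Delta\chi$ gives $\frac12\n{\Delta\chi}^2\le\n{\nabla\mu}\n{\nabla\chi}+\n h\n{\Delta\chi}$. Here $\n h\le C_R+C\eps\n{\nabla^2\chi}$. Hence $\n\chi_{H^2}^2\le C_R(1+\n{\nabla\mu})$, and \eqref{GN} applies.

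(iii) Constants may now depend on $R$. By (i), $\nabla\chi$ and $h$ are bounded. Divide \eqref{ellchi} by $\Phi_s$ and test with $\operatorname{sgn}(\chi)(|F'(\chi)|-k)_+$, where $k\ge0$. This gives
\begin{align}\label{level}
\n{(|F'(\chi)|-k)_+}\le C\n{(|\overline\mu|+C-k)_+}+C\n{\mu-\overline\mu}\le Ce^{-k^2/C}+C\eps .
\end{align}
The last step uses Lemma \ref{unif}(a) and Trudinger's inequality on $\Gamma$: since $\n{\overline\mu}_{H^1(\Gamma)}\le C$, we have $\int_\Gamma e^{\overline\mu^2/C}\le C$.

Suppose that $1-|\chi|\le\delta$ at some point. By the Lipschitz bound, $1-|\chi|\le C\delta$ on a set of normalized measure at least $c\delta^2\min(\delta,\eps)/\eps\ge c\delta^3$. On this set $|F'(\chi)|\ge k+1$, where $k=\frac\theta2\ln\frac1{C\delta}-1$. Thus \eqref{level} yields $c\delta^{3/2}\le Ce^{-k^2/C}+C\eps$. As $\delta\to0$ we have $e^{-k^2/C}=o(\delta^{3/2})$. Fixing first $\delta$ and then $\eps_R$ small gives a contradiction. Finally, $1-|\vphi|\ge\frac12(1-|\chi|)$.
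\end{proof}

Consider now the maximal strong solution given by Proposition \ref{local}. We abbreviate
\[
Y=\n w_{H^1},\qquad N=1+\n{\nabla\mu},\qquad Z=\n{\nabla z}.
\]
Constants may depend on $R$ and $T$, but not on $c_0$.

\subsection{Energy estimate}
Let
\[
\mathcal F=\ip{\tfrac12\rho|w|^2+\tfrac12|\nabla\vphi|^2+\Psi(\vphi)+g(\vphi)\dn\vphi+\gamma(\vphi)\Delta d}1 .
\]
Then $\mathcal F\ge c(\n w^2+\n{\nabla\vphi}^2)-C$, and $\mathcal F(0)\le C$ by Lemma \ref{ell}(i). By \eqref{transport}, \eqref{weakmu} and \eqref{eqphi}, the time derivative of the last four terms is
\[
\ip\mu{\dot\vphi}+O(1+\n{\nabla\vphi}^2)=-\ip{m\nabla\mu}{\nabla\mu}+\ip{\vphi\nabla\mu}w+O(1+\n{\nabla\vphi}^2).
\]
Test \eqref{eqw} with $w$, use \eqref{kin}, and add. The terms $\ip{\vphi\nabla\mu}w$ cancel, and
\begin{align}\label{energy}
\ddt\mathcal F+2\ip{\nu Dw}{Dw}+\ip{m\nabla\mu}{\nabla\mu}\le C\big(1+\n{\nabla\vphi}^2+\n w^2+\n w\n{\nabla\mu}+\n{Dw}\big).
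\end{align}
The inequalities of Gronwall and Korn (Lemma \ref{unif}(e)) give
\begin{align}\label{en}
\sup_t(\n w+\n{\nabla\vphi})+\int(Y^2+N^2)\,dt\le C .
\end{align}

The mean value $s_0$ of $\vphi$ is conserved. By Lemma \ref{ell}(iii) at $t=0$, it is uniformly separated from $\pm1$. Hence $F'(s)(s-s_0)\ge c|F'(s)|-C$. Taking $f=\vphi-s_0$ in \eqref{weakmu} and using Poincar\'e's inequality gives $\n{F'(\vphi)}_1\le CN$. Taking $f=1$ then bounds the mean of $\mu$. Together with Lemma \ref{ell} we obtain
\begin{align}\label{Nbounds}
\n\mu_{H^1}+\n\vphi_{W^{2,6}}+\n{\nabla\vphi}_\infty+\n{\Psi'(\vphi)}_6\le CN,\qquad \n{\nabla\vphi}_4\le CN^{1/4}.
\end{align}

\subsection{Estimate of the chemical potential and separation}
The function $z$ has mean zero, and $\n z^2=-\ip{m\nabla\mu}{\nabla z}$. Hence
\[
\n z_{H^1}\le CZ,\qquad \n z\le C(NZ)^{1/2},\qquad \n z_3\le CN^{1/4}Z^{3/4}.
\]
By \eqref{Nbounds}, $\n{w\cdot\nabla\vphi}_{H^1}\le CYN$ and $\n{w\cdot\nabla\vphi}\le CYN^{1/4}$. So \eqref{eqphi} gives
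\begin{align}\label{phidot}
\n{\dot\vphi}\le C\big((NZ)^{1/2}+YN^{1/4}\big),\qquad \n{\dot\vphi}_{H^1}\le C(Z+YN).
\end{align}
By \eqref{transport},
\begin{align}\label{dmu}
\ddt\ip{m\nabla\mu}{\nabla\mu}+2\ip{\dot\mu}z=\ip{m'(\vphi)\dot\vphi}{|\nabla\mu|^2}-2\ip{m(DU)\nabla\mu}{\nabla\mu}.
\end{align}

Differentiate \eqref{weakmu} in time for test functions with $\dot f=0$, and evaluate the resulting functional at $z$:
\[
\ip{\dot\mu}z=\ip{\nabla\dot\vphi}{\nabla z}-2\ip{(DU)\nabla\vphi}{\nabla z}+\ip{\Psi''(\vphi)\dot\vphi}z+\mathfrak b'.
\]
The term $\mathfrak b'$ comes from $\mathfrak b$. Since $\n{\nabla\vphi}\le C$, it satisfies
\[
|\mathfrak b'|\le C(1+\n{\dot\vphi})Z+C(1+\n{\dot\vphi}_{H^1})\n z_3 .
\]
No upper bound for $\Psi''$ is needed, because
\[
\ip{\Psi''(\vphi)\dot\vphi}z=\ip{\Psi''(\vphi)z}z+\ip{\Psi'(\vphi)w}{\nabla z}\ge-\theta_0\n z^2-CNYZ .
\]
Also $\ip{\nabla\dot\vphi}{\nabla z}\ge Z^2-CYNZ$. Young's inequality and \eqref{phidot} now give
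\begin{align}\label{coerc}
\ip{\dot\mu}z\ge\tfrac12Z^2-C(1+Y^2)N^2 .
\end{align}

It remains to bound the cubic term in \eqref{dmu}, and here the thinness is used. Work on an interval $[0,t]$ on which $N\le N_1$. The number $N_1$ will be fixed below, and we assume $\eps N_1\le1$. Lemma \ref{unif}(b) gives
\begin{align}\label{mu4}
\n{\nabla\mu}_4^2\le CN\n\mu_{H^2}+C\eps^{1/2}N^{1/2}\n\mu_{H^2}^{3/2}.
\end{align}
From $m\Delta\mu=z-m'\nabla\vphi\cdot\nabla\mu$ and \eqref{Nbounds} we get $\n\mu_{H^2}\le C(\n z+N+N^{1/4}\n{\nabla\mu}_4)$. Inserting \eqref{mu4} and absorbing,
\begin{align}\label{muH2}
\n\mu_{H^2}\le C\big(\n z+N^{3/2}+\eps N^2\big)\le C\big((NZ)^{1/2}+N^{3/2}\big).
\end{align}
Consequently,
\begin{align*}
\n{\dot\vphi}\n{\nabla\mu}_4^2&\le C\big(N^2Z+N^3Z^{1/2}+YN^{7/4}Z^{1/2}+YN^{11/4}\big)\\
&\quad+\eps^{1/2}C(N_1)(Z^{1/2}+Y)(1+Z^{3/4}).
\end{align*}
The last term is at most $\eps^{1/2}C(N_1)(1+Y^2+Z^2)$. If $\eps$ is small in terms of $N_1$, then \eqref{dmu}, \eqref{coerc} and Young's inequality yield
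\[
\ddt\ip{m\nabla\mu}{\nabla\mu}+\tfrac12Z^2\le C(1+Y^2+N^2)N^2,
\]
with $C$ independent of $N_1$. By \eqref{en} and Gronwall's inequality, $N\le C_1$ and $\int Z^2dt\le C$, where $C_1\ge N(0)$ is independent of $N_1$. We choose $N_1=2C_1$. By continuity of $N$, these bounds hold on the whole interval of existence.

Lemma \ref{ell}(iii) now gives $|\vphi|,|\chi|\le1-\delta$. The equation for $\Delta\mu$, \eqref{muH2} and Lemma \ref{unif}(d) give $\n\mu_{W^{2,6}}\le C(1+Z)$. This proves \eqref{bound1}. From \eqref{muchi} and \eqref{phidot} we also obtain
\begin{align}\label{extra}
\sup_t\big(\n\chi_{W^{2,6}}+\n{\Delta\chi}_{H^1}\big)+\int\big(\n{\dot\vphi}_{H^1}^2+\n{\nabla\mu}_\infty^2\big)dt\le C .
\end{align}

\subsection{Estimate of the velocity}
Write \eqref{eqw} as
\[
\rho w^*-\dv(2\nu Dw)+\nabla p=\tilde f:=f_0-\rho(w\cdot\nabla)U-(M\cdot\nabla)w .
\]
We know that $\n{f_0}+\n{\nabla\nu}_\infty\le C$. Put $A=\n w_{H^2}$. Lemma \ref{unif}(f) gives $A\le C(\n{w^*}+\n{\tilde f}+Y)$.

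Since $(Dw)^{\displaystyle\cdot}=Dw^*+O(|w|+|\nabla w|)$, we have
\[
\ddt\ip{\nu Dw}{Dw}=-\ip{\dv(2\nu Dw)}{w^*}+\ip{\nu'\dot\vphi}{|Dw|^2}+O(Y^2).
\]
The middle term on the right is at most $C\n{\dot\vphi}_6\n{\nabla w}_3Y\le C\n{\dot\vphi}_{H^1}AY$. Let $\mathcal Y=1+\ip{\nu Dw}{Dw}$, which is comparable to $1+Y^2$. Testing the equation with $w^*$ gives
\[
\mathcal Y'+c(\n{w^*}^2+A^2)\le C\big(1+\n{\dot\vphi}_{H^1}^2+\n{\nabla\mu}_\infty^2\big)\mathcal Y+C\n w_4^2\n{\nabla w}_4^2 .
\]
As long as $\eps Y\le1$, Lemma \ref{unif}(b) and \eqref{en} show that, for every $\lambda>0$,
\[
\n w_4^2\n{\nabla w}_4^2\le CY\big(AY+\eps^{1/2}A^{3/2}Y^{1/2}\big)\le\lambda A^2+C_\lambda(Y^4+\eps^2Y^6)\le\lambda A^2+2C_\lambda Y^4 .
\]
By \eqref{en}, \eqref{extra} and Gronwall's inequality, \eqref{bound2} holds, and $Y^2\le C_2(1+\n{\nabla u_0}^2)$. Choose $\eps_0$ and $c_0$ with $C_2(\eps_0^2+c_0^2)\le\frac14$. Then $\eps Y\le\frac12$, so by continuity the condition $\eps Y\le1$ never fails.

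For fixed $\eps$, the quantities that determine $\sigma$ in Proposition \ref{local} are now bounded. Hence the solution extends to $[0,T]$.

If $\Gamma$ does not move, then $U=0$ and the right side of \eqref{energy} can be replaced by zero. Every unit interval of existence then contains a time at which $\n w_{H^1}+\n\mu_{H^1}\le R'$, with $R'$ depending only on $R$. From such a time, the result just proved, with $T=2$ and $R'$ in place of $R$, continues the solution by two units. Induction gives the last assertion. \qed

\section{Proof of Theorem \ref{thmB} and Corollary \ref{corC}}\label{sec:B}
For $e\in\mathbb V$ define the tangential field $e^\flat=\overline{j\Lambda^{-1}Pe}$ on $\Gamma$. Integrating the first identity in \eqref{coord2} over $r$ shows that $\dvg e^\flat=0$. Since $Pe=e-(e\cdot n)n$ and $P\ng((e\cdot n)n)=(e\cdot n)\HH$,
\[
|e^\flat-\overline e|+|\E(e^\flat)-\overline{P(De)P}|\le C\,\overline{|e\cdot n|+\eps|e|+\eps|\nabla e|}.
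\]
Moreover $\n{e\cdot n}\le C\eps\n e_{H^1}$, because $e\cdot n$ vanishes on the walls. So for a vector field $\mathbf f$ and a symmetric tangential tensor $\mathbf S$ on $\Gamma$,
\begin{align}\label{flat}
\Big|\ip{\mathbf f}e+\ip{\mathbf S}{De}-\int_\Gamma\big(\mathbf f\cdot e^\flat+\mathbf S:\E(e^\flat)\big)\Big|\le C\eps(\n{\mathbf f}+\n{\mathbf S})\n e_{H^1}.
\end{align}

Put $G(s)=\Psi'(s)-g(s)g'(s)+Hg(s)$. Since $\chi$ is separated from $\pm1$, we can expand the coefficients in \eqref{muchi} around $d=0$. This gives
\begin{align}\label{muq}
\mu=-\Delta\chi+2g'(\chi)\dn\chi+G(\chi)+d\,q,\qquad \sup_t\n q_{H^1}\le C .
\end{align}
Indeed, $q$ is a combination of $\Delta\chi$, $|\nabla\chi|^2$, $\dn\chi$ and $1$, with coefficients smooth in $(t,x,\chi)$, and \eqref{extra} applies.

\subsection{Existence on the surface}
Take $u_0=L(v_0+Vn)$ and $\vphi_0=\Phi(d,\psi_0)$. These data are admissible, and $E_0\le C\eps$. By Lemma \ref{ext} and \eqref{muchi}, $\n{u_0}_{H^1}+\n{\mu_0}_{H^1}\le C$. So Theorem \ref{thmA} applies for small $\eps$, and the right side of \eqref{bound2} is bounded.

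Pass to the fixed domain $\Gamma(0)\times(-1,1)$, using the normal flow of $\Gamma(t)$ and the variable $r/\eps$. The bounds \eqref{bound1}, \eqref{bound2} and \eqref{extra} persist there. Derivatives in the new variable are $O(\eps)$, so all limits are functions on $\Gamma(t)$. By \eqref{dot} and the Aubin--Lions lemma, along a subsequence,
\[
w\to\tilde v\ \text{ in }L^2H^1\cap C^0L^2,\qquad \chi\to\psi\ \text{ in }C^0C^1,\qquad \mu\rightharpoonup\eta\ \text{ in }L^2H^2,\qquad z\rightharpoonup z_\Gamma\ \text{ in }L^2H^1 .
\]
Also $\vphi\to\psi$ uniformly. The limits inherit the bounds, the separation and the initial values.

The functions $w\cdot n$, $\dn\chi$ and $\dn\mu$ vanish on the walls, so they are $O(\eps)$ in $L^2L^2$. Hence $\tilde v$ is tangential. It is the limit of $w^\flat$, so $\dvg\tilde v=0$. Set $v=\tilde v+\ng\Pi$.

Test \eqref{eqchi}, \eqref{muq} and $z=\dv(m\nabla\mu)$ with functions independent of $r$, and integrate the second-order terms by parts. In the limit we obtain
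\[
\dt\psi+v\cdot\ng\psi=z_\Gamma=\dvg(m\ng\eta),\qquad \eta=-\Delta_\Gamma\psi+G(\psi).
\]
Elliptic regularity on $\Gamma$ gives $\psi\in L^\infty H^3$ and $\eta\in L^2H^3$.

Next test the momentum equation with $L\zeta$, where $\zeta$ is smooth, tangential and divergence-free. In
\[
(M\cdot\nabla)u=(\Lambda^{-1}PM\cdot\ng)u+(M\cdot n)\dn u,
\]
the first term is a product of a weakly and a strongly convergent sequence in $L^2L^2$. The second term tends to zero in $L^1L^1$. The viscous term converges because $DL\zeta=\E(\zeta)+O(\eps)$ and $P(Du)P\to\E(u_\Gamma)$. We obtain the first equation of \eqref{surf} tested with $\zeta$. The Helmholtz decomposition on $\Gamma(t)$ supplies $\pi\in L^2H^1$.

\subsection{Error estimate and uniqueness}
Let $(v,\psi,\eta)$ be any strong solution of \eqref{surf}, and let $(u,\vphi,\mu)$ be any solution from Theorem \ref{thmA}. Put $\tilde v=v-\ng\Pi$, $\hat w=L\tilde v$ and $\hat u=U+\hat w$. Define
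\[
e=u-\hat u\in\mathbb D,\qquad \omega=\chi-\psi,\qquad \kappa=\mu-\eta,\qquad \mathcal D=\n e^2+\n\omega_{H^1}^2+\eps^2 .
\]
Both $\omega$ and $\kappa$ satisfy the homogeneous Neumann condition, and $|\vphi-\psi|\le|\omega|+C\eps$. The letter $\alpha$ denotes functions of time with $\alpha\ge1$ and $\int_0^T\alpha^2dt\le C$. We will not use \eqref{bound2}.

\emph{Step 1: the phase field.}
Let $\hat z=\dv(m(\psi)\nabla\eta)$ and $\mathbf F=m(\vphi)\nabla\mu-m(\psi)\nabla\eta$. Then $z-\hat z=\dv\mathbf F$, and $\mathbf F\cdot n=0$ on the walls. Since $\n{\nabla\eta}_\infty\le\alpha$,
\begin{align}\label{F}
\n{\mathbf F-m(\vphi)\nabla\kappa}\le\alpha\mathcal D^{1/2},\qquad \n{z-\hat z}_{H^1}\le\alpha .
\end{align}
By \eqref{coord1}, \eqref{dot} and \eqref{surf}, $\n{\dot\psi+\hat w\cdot\nabla\psi-\hat z}\le\eps\alpha$. By \eqref{eqchi} and \eqref{bound1}, $\n{\dot\chi+w\cdot\nabla\chi-z}\le\eps\alpha$. Furthermore $w\cdot\nabla\chi-\hat w\cdot\nabla\psi=e\cdot\nabla\chi+\hat w\cdot\nabla\omega$, with $\n{\nabla\chi}_\infty\le C$ and $\n{\hat w}_\infty\le\alpha$. Hence
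\begin{align}\label{omega}
\dot\omega=\dv\mathbf F+h,\qquad \n h\le\alpha\mathcal D^{1/2}.
\end{align}

By \eqref{coord1}, $\Delta\psi-\Delta_\Gamma\psi$ is $d$ times a function bounded in $H^1$. Subtracting the equation for $\eta$ from \eqref{muq} therefore gives
\begin{align}\label{kappa}
-\Delta\omega=\kappa-k-d\,q_1,\qquad k=2g'(\chi)\dn\omega+G(\chi)-G(\psi),
\end{align}
where $\n{q_1}_{H^1}\le C$, $\n k\le C\n\omega_{H^1}$ and $\n k_{H^1}\le C\n\omega_{H^2}$. Testing \eqref{kappa} with $-\Delta\omega$ and using Lemma \ref{unif}(d), we find
\begin{align}\label{omegaH2}
\n\omega_{H^2}^2\le C\n{\nabla\kappa}\n{\nabla\omega}+C\mathcal D .
\end{align}

We now test \eqref{omega} with $\omega-\Delta\omega$. The remainder $d\,q_1$ is not small in $H^1$, but it is almost odd in $r$. We therefore do not integrate it by parts, and use Lemma \ref{unif}(c) instead:
\begin{align*}
\ip{\dv\mathbf F}{\omega-\Delta\omega}&=-\ip{\mathbf F}{\nabla(\omega+\kappa-k)}-\ip{z-\hat z}{d\,q_1}\\
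&\le-c\n{\nabla\kappa}^2+C\n\omega_{H^2}^2+\alpha^2\mathcal D+\eps^2\alpha .
\end{align*}
Together with \eqref{transport} and \eqref{omegaH2}, this yields
\begin{align}\label{step1}
\ddt\n\omega_{H^1}^2+c\n{\nabla\kappa}^2\le\alpha^2\mathcal D .
\end{align}

\emph{Step 2: the velocity.}
Let $\hat\rho=\rho(\psi)$, $\hat\nu=\nu(\psi)$ and $\hat J=-\rho'm(\psi)\nabla\eta$. Put $\mathbf a=\dot{\hat u}+(\hat w\cdot\nabla)\hat u$ and $\xi=1+|\tilde v|+|\ng\tilde v|$. By Lemma \ref{ext}, \eqref{coord1} and \eqref{dot},
\[
|\nabla\hat u|\le C\xi,\qquad |D\hat u-\E(u_\Gamma)|\le C\eps\xi,\qquad \n{\mathbf a-(\dt+v\cdot\ng)u_\Gamma}\le\eps\alpha .
\]
Also $\n{\mathbf a}\le\alpha$, $\n\xi\le C$ and $\n\xi_{L^4(\Gamma)}^2\le\alpha$. The field $\hat J$ is tangential and $\n{\hat J}_\infty\le\alpha$. Hence $\hat\rho\,\mathbf a+(\hat J\cdot\nabla)\hat u+\psi\nabla\eta$ differs by at most $\eps\alpha$ in $L^2$ from
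\[
\mathbf f=\hat\rho\,\dt u_\Gamma+((\hat\rho v+J_\Gamma)\cdot\ng)u_\Gamma+\psi\ng\eta .
\]
Apply \eqref{flat} with this $\mathbf f$ and $\mathbf S=2\hat\nu\E(u_\Gamma)$. The surface integral vanishes by \eqref{surf}. So the residual
\[
\mathcal R=\ip{\hat\rho\,\mathbf a+(\hat J\cdot\nabla)\hat u+\psi\nabla\eta}e+2\ip{\hat\nu D\hat u}{De}
\]
satisfies $|\mathcal R|\le\eps\alpha\n e_{H^1}$.

Test the momentum equation with $e$. Using \eqref{kin} and $M=\rho\hat w+\hat J+\rho e-\rho'\mathbf F$, we get
\begin{align*}
\frac12\ddt\ip{\rho e}e+2\ip{\nu De}{De}
={}&-\mathcal R-\ip{(\rho-\hat\rho)\mathbf a}e-2\ip{(\nu-\hat\nu)D\hat u}{De}-\ip{(\vphi-\psi)\nabla\eta}e\\
&-\ip{\vphi\nabla\kappa}e-\ip{((\rho e-\rho'\mathbf F)\cdot\nabla)\hat u}e .
\end{align*}
Since $\n{\vphi-\psi}_4\le C\mathcal D^{1/2}$, the first four terms on the right are bounded by $\alpha\mathcal D^{1/2}\n e_{H^1}$. The fifth is bounded by $\n{\nabla\kappa}\n e$. The last is bounded by $C(\n e+\n{\mathbf F})\n{\xi e}$. Because $\xi$ depends only on $y$, Lemma \ref{unif}(b) gives $\n{\xi e}^2\le\alpha\n e\n e_{H^1}$. By \eqref{F} and the inequalities of Young and Korn, for every $\lambda>0$,
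\[
\ddt\ip{\rho e}e+c\n e_{H^1}^2\le\lambda\n{\nabla\kappa}^2+C_\lambda\alpha^2\mathcal D .
\]
Adding \eqref{step1} and applying Gronwall's inequality, we obtain
\[
\sup_t\mathcal D+\int_0^T\big(\n e_{H^1}^2+\n{\nabla\kappa}^2\big)dt\le C\mathcal D(0).
\]

The norms $\n\omega_{H^1}$ and $\n{\vphi-\Phi(d,\psi)}_{H^1}$ are comparable, since $\chi$ and $\psi$ are uniformly Lipschitz. Moreover $\n{\Phi(d,\psi)-\psi+d\,g(\psi)}_{H^1}+\n{\hat u-u_\Gamma}\le C\eps$. This proves \eqref{error}.

Finally, two strong solutions of \eqref{surf} with the same data are limits of the same family of bulk solutions. Hence they coincide, and Theorem \ref{thmB} is proved. \qed

\subsection{Proof of Corollary \ref{corC}}
The momentum equation reads $\rho\dot u+(M\cdot\nabla)u=\dv\mathbf T$. By \eqref{bc} with $g=0$, the vector $\mathbf Tn$ is normal on the walls. Multiply by $L\zeta$ and integrate by parts, using $\dot\rho+\dv M=0$:
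\[
\int_0^T\!\!\int_\Gamma\ell_\eps\,\zeta\cdot n=\int_0^T\Big(-\ip u{\rho(L\zeta)^{\displaystyle\cdot}+(M\cdot\nabla)L\zeta}+\ip{2\nu Du-\nabla\vphi\otimes\nabla\vphi}{DL\zeta}\Big)dt .
\]
By \eqref{error} and \eqref{F}, $M$ differs from the tangential field $\rho(\psi)\tilde v+J_\Gamma$ by $O(E_0+\eps)$ in $L^2L^2$. So by Lemma \ref{ext}(i) and \eqref{error}, the right side equals, up to an error $O(E_0+\eps)$,
\[
\int_0^T\!\!\int_\Gamma-u_\Gamma\cdot\big(\rho\,\dt\zeta+((\rho v+J_\Gamma)\cdot\ng)\zeta\big)+\big(2\nu\E(u_\Gamma)-\ng\psi\otimes\ng\psi\big):\E(\zeta)=\int_0^T\!\!\int_\Gamma\mathbf N\cdot\zeta .
\]
As $P\mathbf N=0$, this is the first assertion.

The normal components of the fields $\zeta$ are exactly the smooth functions $\zeta_n$, compactly supported in time, with $\int_\Gamma H\zeta_n=0$. The limit vanishes for all of them if and only if $\mathbf N=c(t)Hn$. Such a term is removed by adding a function of time to $\pi$. \qed

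\appendix
\section{Uniform inequalities in a thin shell}
\begin{lemma}\label{unif}
For small $\eps$, the following inequalities hold with constants independent of $\eps$ and $t$.
\begin{enumerate}
\item[(a)] $\n f_6\le C\n f_{H^1}$, $\n f_\infty\le C\n f_{W^{1,6}}$ and $\n{f-\overline f}\le C\eps\n{\dn f}$. If $f$ has mean zero, then $\n f\le C\n{\nabla f}$. If $f$ vanishes on the walls, then $\n f\le C\eps\n{\dn f}$.
\item[(b)] $\n f_4^2\le C\n f_{H^1}\n f^{1/2}(\n f+\eps\n{\dn f})^{1/2}$. If $\xi$ is a function on $\Gamma$, then $\n{\xi f}^2\le C\n\xi_{L^4(\Gamma)}^2\n f\n f_{H^1}$.
\item[(c)] $|\ip f{d\,h}|\le C\eps^2\n f_{H^1}\n h_{H^1}$.
\item[(d)] Let $q\in\{2,6\}$ and $f\in W^{2,q}$, with $f=0$ on both walls or $\dn f=0$ on both walls. Then $\n f_{W^{2,q}}\le C(\n{\Delta f}_q+\n f_q)$.
\item[(e)] $\n{\nabla w}\le C(\n{Dw}+\n w)$ for $w\in\mathbb V$.
\item[(f)] Let $w\in\mathbb D$, $p\in H^1$ and $-\dv(2\nu Dw)+\nabla p=f$. Then $\n w_{H^2}\le C(\n f+\n w_{H^1})$, where $C$ depends on $\n\nu_{W^{1,\infty}}$ and $\min\nu>0$.
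\end{enumerate}
\end{lemma}
\begin{proof}
(a) Rescale $r$ by $\eps$ and use the corresponding inequalities on $\Gamma\times(-1,1)$.

(b) On each level set of $r$, Ladyzhenskaya's inequality gives $\n f_{L^4(\Gamma)}^2\le C\n f_{L^2(\Gamma)}\n f_{H^1(\Gamma)}$. Averaging over $r$ proves the second claim. For the first, square before averaging, and use
\[
\sup_r\n f_{L^2(\Gamma)}^2\le C\n f(\n f+\eps\n{\dn f}).
\]

(c) Use the identity $\int_{-\eps}^\eps r\,fhj\,dr=\frac12\int_{-\eps}^\eps(\eps^2-r^2)\,\dn(fhj)\,dr$.

(d) Let $\vartheta:\R\to[-\eps,\eps]$ be the $4\eps$-periodic function with $\vartheta(s)=s$ on $[-\eps,\eps]$ and $\vartheta(s)=2\eps-s$ on $[\eps,3\eps]$. In the Neumann case put $\tilde f(y,s)=f(y,\vartheta(s))$. In the Dirichlet case multiply this by $\vartheta'(s)=\pm1$. Then $\tilde f\in W^{2,q}_{\rm loc}(\Gamma\times\R)$.

We have $\Delta=\dn^2+(\dn j/j)\dn+\Delta_r$, where $\Delta_r$ is the Laplace--Beltrami operator of the parallel surface. So the function
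\[
\partial_s^2\tilde f+\vartheta'(s)\,(\dn j/j)\,\partial_s\tilde f+\Delta_{\vartheta(s)}\tilde f
\]
is the corresponding reflection of $\Delta f$. The leading coefficients of this operator are Lipschitz and the others are bounded, uniformly in $\eps$. The interior $L^q$ estimate \cite[Theorem 9.11]{GT} bounds $\tilde f$ in $W^{2,q}(\Gamma\times(-1,1))$ by the $L^q(\Gamma\times(-2,2))$ norms of $\tilde f$ and of this reflection. By periodicity, these norms are comparable to the normalized norms in the shell.

(e) By density we may take $w$ smooth. On the walls $n\cdot(w\cdot\nabla)w=-w\cdot(\nabla n)w$. Applying the divergence theorem twice,
\[
2\n{Dw}^2-\n{\nabla w}^2=\ip{\dv((w\cdot\nabla)w)}1=-\ip{\dv\big((w\cdot(\nabla n)w)\,n\big)}1 .
\]
The last term is bounded by $C\n w\n w_{H^1}$.

(f) Let $h=(\nabla n)w$, which is tangential. The boundary conditions give $(\nabla w-\nabla w^T)n=2h$ on the walls. Hence the antisymmetric matrix
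\[
\mathbf A=\nabla w-\nabla w^T-2(h\otimes n-n\otimes h)
\]
satisfies $\mathbf An=0$ there. It follows that $\ip{\dv\mathbf A}{\nabla p}=0$, first for smooth $p$ and then by density. Since $\dv(\nabla w-\nabla w^T)=\Delta w$, we get $|\ip{\Delta w}{\nabla p}|\le C\n w_{H^1}\n{\nabla p}$.

Testing $\nu^{-1}\nabla p=\Delta w+\nu^{-1}(f+2(Dw)\nabla\nu)$ with $\nabla p$ now gives
\[
\n{\nabla p}+\n{\Delta w}\le C(\n f+\n w_{H^1}).
\]
Finally, $w\cdot n$ vanishes on the walls. By \eqref{coord2}, the Cartesian components of $\Lambda^{-1}Pw$ satisfy the homogeneous Neumann condition. The Laplacians of these four functions are bounded by $C(|\Delta w|+|\nabla w|+|w|)$. Applying (d) to them completes the proof.
\end{proof}

\end{document}
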